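# Complexity and Approximability of Query Decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Query decompositions were introduced by Chekuri and Rajaraman in 1997 for evaluating conjunctive queries and testing their containment. They arrange the atoms of a query in a tree, and the least number of atoms needed per node is the query width $qw(H)$ of the underlying hypergraph $H$. Chekuri and Rajaraman asked for an efficient algorithm that finds decompositions of small width. Gottlob, Leone and Scarcello proved that deciding $qw(H)\le 4$ is NP-complete, and proposed hypertree width as a remedy. This left unresolved the widths 2 and 3, the approximability of query width, and its distance from hypertree width.

We resolve all three questions. Deciding $qw(H)\le k$ is NP-complete for every $k\ge2$. Among hypergraphs with $m$ atoms and hypertree width at most a fixed $k\ge 2$, the largest query width is $\Theta(\log m/\log\log m)$. A decomposition of this width can be found in polynomial time. Under the Exponential Time Hypothesis (ETH), no polynomial-time algorithm does asymptotically better, even on inputs of query width 2. Finally, on inputs of constant query width, a large constant width $W$ can be reached in time $2^{m^{O(1/W)}}$, and under ETH this requires time $2^{m^{\Omega(1/W)}}$.

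## 1 Introduction and Background

**Research Challenges.** A conjunctive query is easy to evaluate if its atoms can be arranged in a join tree. Chekuri and Rajaraman [3] relaxed this condition by letting each node of the tree hold up to $k$ atoms. The result is a *query decomposition* (QD), and the least such $k$ is the *query width* $qw(H)$ of the query's hypergraph $H$. Given a QD of constant width, one joins the atoms at each node and then proceeds as for an acyclic query.

In a *hypertree decomposition* (HD) or a *generalized hypertree decomposition* (GHD), a node may also project away some variables of its atoms. The associated widths satisfy $ghw(H)\le hw(H)\le qw(H)$. Section 2 contains the definitions. Throughout, $m$ is the number of atoms. The basic algorithmic task is the following.

> CHECK(QD, $k$)
> **input:** a hypergraph $H$;
> **output:** a QD of $H$ of width at most $k$, or "no" if there is none.

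Width 1 is acyclicity and is easy to test. Chekuri and Rajaraman asked about larger fixed $k$, and Gottlob, Leone and Scarcello [7] proved NP-completeness for $k=4$. We know of no result on the two widths in between.

> **Research Challenge 1:** Is CHECK(QD, $k$) tractable for $k=2$ or $k=3$?

Hardness of the exact problem does not rule out "an efficient algorithm that produces query decompositions of small width", which is what [3] asks for. For GHDs such an algorithm exists: HDs of fixed width can be found in polynomial time [7], and $hw(H)\le 3\,ghw(H)+1$ [1]. For QDs, the route through the treewidth of the incidence graph [3] loses a factor of the order of the maximum arity, which can be arbitrarily large.

> **Research Challenge 2:** For inputs of constant query width, what is the smallest width that an efficient algorithm can guarantee?

A natural plan is to compute an HD and convert it into a QD. The conversion cannot be free, since [7] gives a hypergraph with $hw(H)=2$ and $qw(H)=3$. Its worst-case cost measures what projection inside the nodes of a decomposition is worth.

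> **Research Challenge 3:** How much larger than $hw(H)$ can $qw(H)$ be?

**Background and Applications.** Decompositions without projection have recently been studied by Jiang, Koch, Lindner, Pichler and Wang [10] in their work on rerooting HDs. They point out that projection-free HDs are essentially a mild relaxation of QDs. Our lower bounds cover this relaxation as well.

Closely related questions arise in combinatorial auctions. Conitzer, Derryberry and Sandholm [4] showed that an auction can be cleared in polynomial time when one is given an *item graph* of bounded treewidth, that is, a graph on the items in which every bid is connected. They asked how to construct such graphs. Gottlob and Greco [6] proved that treewidth 3 is NP-hard to decide, and that hypertree width yields a strictly more general tractability criterion. The best treewidth of an item graph agrees with a query width up to a factor of about two, so our approximation results transfer to this setting.

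**Main Results.** All our lower bounds come from one construction, presented in Section 3. Its first consequence completes the classification of CHECK(QD, $k$).

> **Main Result 1:** For every fixed $k\ge2$, deciding $qw(H)\le k$ is NP-complete. It is even NP-hard to distinguish $qw(H)\le2$ from $qw(H)>k$ on hypergraphs with $hw(H)\le2$.

Recursing on balanced separators turns a GHD of width $k$ into a QD of width $O(k\log m)$. We regard this as folklore. In Sections 4 and 5 we save a further factor of $\log\log m$, and Section 6 shows that nothing more can be saved.

> **Main Result 2:** For every fixed $k\ge2$, the largest query width of a hypergraph with $m$ atoms and $hw(H)\le k$ is $\Theta(\log m/\log\log m)$.

The conversion is efficient. Moreover, knowing that a much better QD exists does not help a polynomial-time algorithm to find one.

> **Main Result 3:** For every fixed $k$, a polynomial-time algorithm finds a QD of width $O(k\log m/\log\log m)$ whenever $qw(H)\le k$. Under ETH, no polynomial-time algorithm distinguishes $qw(H)\le2$ from $qw(H)\ge\frac18\log m/\log\log m$.

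Smaller widths can be bought with more time, and we determine the price up to a constant factor in the exponent of $m$.

> **Main Result 4:** If $qw(H)\le k$, then for every integer $L\ge1$ a QD of width at most $2kL+1$ can be found in time $2^{O(km^{1/L}\log m)}\|H\|^{O(1)}$. Under ETH, for fixed $W\ge2$, no algorithm distinguishes $qw(H)\le2$ from $qw(H)>W$ in time $2^{o(m^{1/(2W+1)})}\|H\|^{O(1)}$.

## 2 Preliminaries

Logarithms are to base 2 unless another base is shown. We use ETH in the following form, which rests on the sparsification lemma [9]: 3SAT cannot be decided in time $2^{o(N)}$, where $N$ is the number of variables plus the number of clauses.

### 2.1 Hypergraphs

A *hypergraph* $H$ consists of a finite set $V(H)$ of *variables* and a finite set $E(H)$ of *atoms*. Each atom $e$ has a set $\mathrm{var}(e)\subseteq V(H)$, and each variable belongs to some atom. We allow empty variable sets, and different atoms may have the same variables. The words *vertex* and *edge* are reserved for graphs, and *node* for trees.

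For $F\subseteq E(H)$, let $\mathrm{var}(F)=\bigcup_{e\in F}\mathrm{var}(e)$. For a variable $v$, let $E(v)$ be the set of atoms containing $v$. The size of $H$ is denoted by $\|H\|$.

### 2.2 QDs, GHDs, and HDs

**Definition 2.1.** A *query decomposition* of $H$ is a tree $T$ with a label $\lambda(t)\subseteq E(H)$ at each node $t$ such that:

- (Q1) for every atom $e$, the set $\mathrm{nodes}(e)=\{t : e\in\lambda(t)\}$ is non-empty and connected in $T$;
- (Q2) for every variable $v$, the set $\mathrm{nodes}(v)=\{t : v\in\mathrm{var}(\lambda(t))\}$ is connected in $T$.

The original definition also permits single variables in labels. They can always be eliminated without increasing the width [7, Proposition 3.3].

**Definition 2.2.** A *GHD* of $H$ is a rooted tree $T$ with a bag $B_t\subseteq V(H)$ and a label $\lambda(t)\subseteq E(H)$ at each node such that:

1. the variables of each atom lie together in some bag;
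2. the nodes whose bags contain a given variable are connected in $T$;
3. $B_t\subseteq\mathrm{var}(\lambda(t))$ for every $t$.

It is an *HD* if it also satisfies the *special condition*: a variable of $\mathrm{var}(\lambda(t))$ that occurs in the bag of a descendant of $t$ belongs to $B_t$.

In all three cases the *width* is $\max_t|\lambda(t)|$. The minimum widths are $qw(H)$, $ghw(H)$ and $hw(H)$.

**Proposition 2.3** ([7]). *Every hypergraph satisfies $hw(H)\le qw(H)$. For fixed $k$, one can decide $hw(H)\le k$ in polynomial time and, if it holds, compute an HD of width at most $k$.*

### 2.3 Supports

A *support* for $H$ is a graph on the vertex set $E(H)$ in which $E(v)$ induces a connected subgraph for every variable $v$. An item graph of an auction is a support for the hypergraph whose atoms are the items and whose variables are the bids.

Suppose that $(T,\lambda)$ satisfies (Q1). Two distinct atoms *touch* if they occur in the same label or in the labels of adjacent nodes. This defines the *touching graph* on $E(H)$.

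The next lemma is elementary. Part (b) is the usual comparison of treewidth with the lexicographic tree product number (see [8]). Part (c) underlies the comparison of item graphs with HDs in [6].

**Lemma 2.4.**

- (a) *A labelled tree that satisfies (Q1) is a QD if and only if its touching graph is a support.*
- (b) *The touching graph of a QD of width $k$ has treewidth at most $2k-1$. Hence, if every support for $H$ has a $K_d$ minor, then $qw(H)\ge d/2$.*
- (c) *If $H$ has a support of treewidth $k$, then $qw(H)\le k+1$.*

*Proof.* (a) The set $\mathrm{nodes}(v)$ is the union of the non-empty connected sets $\mathrm{nodes}(e)$ with $e\in E(v)$. It is connected exactly when $E(v)$ is connected in the touching graph.

(b) Root the tree and add to each label the original label of the parent. Touching atoms now share a label. An atom $e$ now occupies $\mathrm{nodes}(e)$ and the children of these nodes, which is a connected set. We have obtained a tree decomposition with bags of size at most $2k$. A graph with a $K_d$ minor has treewidth at least $d-1$, which gives the second statement.

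(c) Read the bags of a tree decomposition of the support as labels. Then (Q1) holds and the touching graph contains the support. Apply (a). ∎

## 3 NP-Hardness

This section constructs hypergraphs of hypertree width at most 2 whose query width is either at most 2 or large, depending on a 3SAT instance. We first describe the idea.

The hypergraph is a tree of *blocks* with $d$ levels. Each block contains *hub* atoms and *relay* atoms, and each child block is linked to one hub of its parent. Every block starts a family of *long variables* that run down to the bottom of the tree. Each child has a few designated relays in its parent, and any one of them contains all the long variables that the child inherits. A decomposition of the child can therefore carry everything inherited in a single atom.

An HD may use the same relay in unrelated places, because it can project away the variables that are irrelevant there. In a QD, a relay occupies one subtree and ties together all children that use it. If the formula is satisfiable, the children can choose their relays so that these ties are harmless. If it is unsatisfiable, serving all children of a block by relays creates a $K_d$ minor. The only alternative is that every block has an unserved child. Descending through unserved children, we then meet $d$ pairwise adjacent blocks, which again form a $K_d$ minor.

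We start with the gadget that governs the choice of relays. Let $\varphi$ be a formula with $n\ge1$ variables and $N-n\ge1$ clauses, each containing one to three literals. Let $d\ge2$.

The set of *hubs* is $A=\{a_1,\dots,a_d\}$. The set $R$ of *relays* consists of the triples $(i,j,\ell)$, where $1\le i<j\le d$ and $\ell$ is one of the $2n$ literals. A *request* $c$ has a hub $\mathrm{hub}(c)\in A$ and a non-empty set $S_c\subseteq R$. The set $C$ of requests contains, separately for each pair $i<j$:

- for each propositional variable $\xi$, a request with hub $a_i$ and set $\{(i,j,\xi),(i,j,\neg\xi)\}$;
- for each clause, a request with hub $a_j$ and set $\{(i,j,\ell):\ell\text{ occurs in the clause}\}$.

A *selection* $\sigma$ picks a relay $\sigma(c)\in S_c$ for every request $c$. We say that $\mathrm{hub}(c)$ *uses* $\sigma(c)$.

**Lemma 3.1.** *If $\varphi$ is satisfiable, there is a selection in which no relay is used by two different hubs. If $\varphi$ is unsatisfiable, then for every selection and all $i<j$, some relay $(i,j,\ell)$ is used by both $a_i$ and $a_j$.*

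*Proof.* Given a satisfying assignment, let the variable requests pick false literals and the clause requests pick true literals.

For the second statement, fix a selection and a pair $i<j$. Consider the assignment that falsifies the literals picked by the variable requests of this pair. Some clause is false under it. The request of that clause picks a false literal, and this literal was also picked by a variable request. ∎

**Theorem 3.2.** *From $\varphi$ and $d$ one can construct, in time $(Nd)^{O(d)}$, a hypergraph $H=H(\varphi,d)$ with $m$ atoms, where $2^d\le m\le(Nd^2)^d$, such that:*

- (a) *$hw(H)\le2$;*
- (b) *if $\varphi$ is satisfiable, then $qw(H)\le2$;*
- (c) *if $\varphi$ is unsatisfiable, then every support for $H$ has a $K_d$ minor, and so $qw(H)\ge d/2$.*

*Proof.*

**Notation.** We consider words over the alphabet $C$, and $x|j$ denotes the prefix of $x$ of length $j$. For every word $w$ of length less than $d$, including the empty word, put
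$$Q_w=\{w\}\times(A\cup R),\qquad A_w=\{w\}\times A .$$
We call $Q_w$ the *block* of $w$. Let $U_w$ be the union of the blocks of all words of length less than $d$ that have $w$ as a prefix. For a word $x=c_1\cdots c_d$ of length $d$ and for $0\le j<d$, put
$$S(x,j)=\{x|j\}\times S_{c_{j+1}}\ \subseteq\ Q_{x|j}.$$

**Problem reduction.** The atoms of $H$ are the elements of the blocks. We specify each variable $v$ by giving $E(v)$.

- Each atom has a *private variable* that occurs nowhere else.
- For $|w|<d$, the *block variable* $q_w$ has $E(q_w)=Q_w$.
- For $|w|\le d-2$ and $c\in C$, the *link variable* $y_{wc}$ occurs in exactly two atoms, $(w,\mathrm{hub}(c))$ and $(wc,a_1)$.
- For $|x|=d$ and $0\le i<d$, the *long variable* $z_{x,i}$ has
$$E(z_{x,i})=A_{x|i}\cup S(x,i)\cup S(x,i+1)\cup\dots\cup S(x,d-1).$$

Let $M=Nd^2$. Then $2\le|C|\le M/2$ and $2\le|A|+|R|\le M$. The number of blocks is therefore at least $2^{d-1}$ and at most $2(M/2)^{d-1}\le M^{d-1}$. This gives the bounds on $m$. There are at most $3m+d|C|^d$ variables, so the time bound holds too.

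**Example 3.3.** Let $d=3$ and $x=c_1c_2c_3$. The variable $z_{x,0}$ occurs in all hubs of the top block and in $S(x,0)$, $S(x,1)$ and $S(x,2)$. The variable $z_{x,1}$ occurs in all hubs of $Q_{c_1}$ and in $S(x,1)$ and $S(x,2)$. Both are inherited by the block $Q_{c_1c_2}$, and every relay in $S(x,1)$ contains both. Suppose that a support has no edges between different sets $S(x,j)$. Then it must join $S(x,2)$ directly to the top block for the sake of $z_{x,0}$, and directly to $Q_{c_1}$ for the sake of $z_{x,1}$. ◇

Given a selection $\sigma$ and a non-empty word $w=w'c$ of length less than $d$, we call $p_w=(w',\sigma(c))$ the *entry relay* of $w$. The empty word has no entry relay, and $p_w$ is then omitted from the labels below. By definition,
$$p_{x|j}\in S(x,j-1)\qquad\text{for } |x|=d,\ 1\le j<d. \tag{1}$$

**Proof of (a).** Fix any selection. Let
$$I_w=\{z_{x,i} : w\text{ is a prefix of }x\text{ and } i<|w|\}$$
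be the set of variables inherited by $w$. By (1), $I_w\subseteq\mathrm{var}(p_w)$ for every non-empty $w$. For the empty word, $I_w=\emptyset$.

For each block $Q_w$, create the following nodes.

- Create a downward path $t_{w,a_1},\dots,t_{w,a_d}$. The node $t_{w,a}$ has label $\{(w,a),p_w\}$ and bag $\mathrm{var}((w,a))\cup I_w$.
- For each $r\in R$, attach a leaf to $t_{w,a_1}$ with label $\{(w,r)\}$ and bag $\mathrm{var}((w,r))$.

Finally, make $t_{wc,a_1}$ a child of $t_{w,\mathrm{hub}(c)}$ whenever $|w|\le d-2$.

Conditions 1 and 3 of Definition 2.2 are immediate. For condition 2, we consider each kind of variable.

- A private variable occurs in one bag.
- A link variable occurs in two adjacent bags.
- The variable $q_w$ occurs precisely at the nodes created for $Q_w$.
- The variable $z_{x,i}$ occurs on the whole paths created for $x|i,\dots,x|(d-1)$, at some leaves attached to these paths, and nowhere else. Each of these paths after the first is attached to the preceding one.

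The special condition could fail only for a variable of an entry relay $p_w$, with $w=w'c$, at a node $t_{w,a}$. The variables of $p_w$ are its private variable, $q_{w'}$, and some long variables $z_{x,i}$ with $i<|w|$. All descendants of $t_{w,a}$ were created for blocks inside $U_w$, so their bags contain neither of the first two. If one of their bags contains $z_{x,i}$, then $w$ is a prefix of $x$, and so $z_{x,i}\in I_w$. Thus we have an HD of width at most 2.

**Proof of (b).** By Lemma 3.1, choose a selection in which no relay is used by two hubs. Let $o(r)$ be the hub that uses the relay $r$, or $a_1$ if $r$ is unused. Then $o(\sigma(c))=\mathrm{hub}(c)$ for every request $c$.

For each block $Q_w$, create the following nodes.

- Create a path $t_{w,a_1},\dots,t_{w,a_d}$, where $t_{w,a}$ has label $\{(w,a),p_w\}$.
- For each $r\in R$, create a node $t_{w,r}$ adjacent to $t_{w,o(r)}$, with label $\{(w,o(r)),(w,r)\}$.

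This time, attach $t_{wc,a_1}$ to $t_{w,\sigma(c)}$ whenever $|w|\le d-2$.

A hub $(w,a)$ occupies $t_{w,a}$ and some of its neighbours. A relay $(w,r)$ occupies $t_{w,r}$ and the paths created for those words $wc$ with $\sigma(c)=r$. These paths are attached to $t_{w,r}$, so (Q1) holds. The following pairs of atoms touch:

- (T1) consecutive hubs of a block;
- (T2) $(w,r)$ and $(w,o(r))$;
- (T3) $(w,r)$ and $p_w$, for non-empty $w$;
- (T4) $(w,\mathrm{hub}(c))$ and $(wc,a_1)$, because $o(\sigma(c))=\mathrm{hub}(c)$.

By (T1) and (T2), each set $E(q_w)$ is connected in the touching graph. By (T4), so is each set $E(y_{wc})$.

Now consider $E(z_{x,i})$. The set $A_{x|i}\cup S(x,i)$ is connected by (T1) and (T2). For $j>i$, every atom of $S(x,j)$ touches $p_{x|j}$ by (T3), and $p_{x|j}\in S(x,j-1)$ by (1). Induction on $j$ shows that $E(z_{x,i})$ is connected.

The touching graph is therefore a support. By Lemma 2.4(a), we have a QD of width 2.

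**Proof of (c).** Let $\varphi$ be unsatisfiable and let $G$ be a support for $H$. The block variables make every block connected in $G$. The link variables force the edges between $(w,\mathrm{hub}(c))$ and $(wc,a_1)$. Consequently, every set $U_w$ is connected in $G$.

For $|w|\le d-2$, say that a request $c$ is *served at* $w$ if $G$ has an edge between $\{w\}\times S_c$ and $U_{wc}$.

CLAIM A. *If there is a word $w$ with $|w|\le d-2$ at which all requests are served, then $G$ has a $K_d$ minor.*

*Proof of Claim A.* For each $c$, choose $\sigma(c)\in S_c$ such that $(w,\sigma(c))$ has a neighbour in $U_{wc}$. By Lemma 3.1, for each pair $i<j$ there are a relay $r=(i,j,\ell)$ and requests $c,c'$ with hubs $a_i,a_j$ such that $\sigma(c)=\sigma(c')=r$. The set
$$Z_{ij}=U_{wc}\cup\{(w,r)\}\cup U_{wc'}$$
is connected. Through the link edges, it is adjacent to both $(w,a_i)$ and $(w,a_j)$.

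Different pairs $i<j$ have different relays and different requests. Hence the sets $Z_{ij}$ are pairwise disjoint, and they avoid $A_w$. Contracting each $Z_{ij}$ into $(w,a_i)$ turns $A_w$ into a clique of size $d$. ◇

CLAIM B. *If at every word $w$ with $|w|\le d-2$ some request is not served, then $G$ has a $K_d$ minor.*

*Proof of Claim B.* Choose $x=c_1\cdots c_d$ letter by letter, so that $c_{j+1}$ is not served at $x|j$ for $0\le j\le d-2$. The last letter is arbitrary. For $j<j'<d$ we have $S(x,j')\subseteq U_{x|(j+1)}$. So $G$ has no edge between $S(x,j)$ and $S(x,j')$.

Let $0\le i<j<d$. The set $S(x,j)$ is a non-empty proper subset of the connected set $E(z_{x,i})$. Hence some edge joins it to the rest of $E(z_{x,i})$. We have just excluded all other sets $S(x,j')$, so this edge ends in $A_{x|i}$. Thus the $d$ disjoint connected blocks $Q_{x|0},\dots,Q_{x|(d-1)}$ are pairwise adjacent. ◇

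One of the two claims applies. Lemma 2.4(b) then gives $qw(H)\ge d/2$. ∎

**Corollary 3.4.** *For every fixed $k\ge2$, it is NP-hard to distinguish $qw(H)\le2$ from $qw(H)>k$, even if $hw(H)\le2$. Deciding $qw(H)\le k$ is NP-complete.*

*Proof.* For hardness, apply Theorem 3.2 with the constant $d=2k+1$.

For membership in NP, take a QD. As long as some label is contained in an adjacent label, contract the tree edge between them and keep the larger label. This preserves (Q1) and (Q2). Now root the tree. Every non-root node contains an atom that its parent lacks, so it is the topmost node of that atom. There are thus at most $m+1$ nodes, and such a QD can be guessed and verified. ∎

## 4 A Framework for Computing Query Decompositions

Both of our algorithms follow one recursive scheme. We decompose a set of atoms that cuts $H$ into much smaller pieces. Each piece is then decomposed separately, with a few atoms added to all its labels to cover its boundary. The resulting width depends on the depth of the recursion and on the number of atoms added per level.

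**Definition 4.1.** Let $F\subseteq E(H)$. Call two atoms outside $F$ *adjacent* if they share a variable outside $\mathrm{var}(F)$. The connected components of this relation are the *$F$-pieces*.

The *boundary* of a piece $K$ is $\partial K=\mathrm{var}(K)\cap\mathrm{var}(F)$. Its *interior* $H_K$ is the hypergraph with atom set $K$ obtained by deleting the variables of $\mathrm{var}(F)$.

**Lemma 4.2.** *A QD or GHD of $H$ yields, in polynomial time, a decomposition of $H_K$ of the same kind and of no larger width.*

*Proof.* Intersect all labels with $K$ and, for a GHD, all bags with $V(H_K)$. In $H$, a variable of $H_K$ occurs only in atoms of $K$. Hence all conditions are preserved. ∎

**Definition 4.3.** Let $\alpha,\beta\ge1$ and $s\ge2$ be integers. An *$(\alpha,\beta,s)$-skeleton* of $H$ consists of a set $F\subseteq E(H)$ and a QD $(T,\lambda)$ of width at most $\alpha$ of the hypergraph formed by the atoms of $F$. We require of every $F$-piece $K$ that:

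1. $|K|\le\max\{1,m/s\}$;
2. there are a node $t_K$ and a set $P_K\subseteq\lambda(t_K)$ with $|P_K|\le\beta$ and $\partial K\subseteq\mathrm{var}(P_K)$.

**Lemma 4.4.** *An $(\alpha,\beta,s)$-skeleton and QDs of width at most $W$ of all its interiors can be combined into a QD of $H$ of width at most $\max\{\alpha,\beta+W\}$.*

*Proof.* For each piece $K$, take the QD of $H_K$ and read its labels as sets of atoms of $H$. Add $P_K$ to every label, and attach the tree to $t_K$.

An atom or a variable of $H_K$ occurs only in the tree for $K$, and there at the same nodes as before. An atom $e\in F$ occupies its skeleton nodes and the whole trees for those $K$ with $e\in P_K$. This set is connected because $P_K\subseteq\lambda(t_K)$.

Finally, let $v\in\mathrm{var}(F)$. If $v\in\mathrm{var}(P_K)$, then $v$ occurs at $t_K$ and throughout the tree for $K$. Otherwise $v\notin\partial K$, and $v$ does not occur in that tree at all. So $\mathrm{nodes}(v)$ is connected. ∎

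Consider the following *recursive procedure*. If $H$ has one atom, return a one-node QD. Otherwise find an $(\alpha,\beta,s)$-skeleton, recurse on all interiors, and apply Lemma 4.4.

**Theorem 4.5.** *Let $m\le s^L$ for an integer $L\ge1$. If a skeleton is found whenever one is needed, the recursive procedure makes at most $m(L+1)$ calls. It returns a QD of width at most*
$$\max\{\alpha+\beta(L-1),\ \beta L+1\}.$$

*Proof.* A call at depth $j$ has at most $s^{L-j}$ atoms, so the depth is at most $L$. Calls at the same depth have disjoint non-empty atom sets, which bounds their number. Let $f(j)$ be the largest width returned on inputs with at most $s^j$ atoms. Then $f(0)=1$ and $f(j)\le\max\{\alpha,\beta+f(j-1)\}$. The bound follows by induction. ∎

To find skeletons, we cut trees in a standard way (see [2, 5]). A set $X$ of nodes of a rooted tree $T$ is *closed* if it contains the least common ancestor (lca) of any two of its members. The components of $T-X$ are called *regions*.

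**Lemma 4.6.**

- (a) *For closed $X$, a region has at most two neighbours in $X$: the parent of its top node, and at most one node below it.*
- (b) *If $X$ is closed and $u$ is a node, then $X\cup\{u\}$ can be made closed by adding at most one further node.*
- (c) *Let the nodes have non-negative weights of total $m>0$, and let $s\ge2$. In polynomial time one can find a non-empty closed set $X$ with $|X|\le2s$ such that every region has weight at most $m/s$.*

*Proof.* (a) Two nodes of $X$ with parents in the same region would have their lca in that region.

(b) For non-empty $X$, let $u'=\mathrm{lca}(u,x_0)$ be the deepest of the nodes $\mathrm{lca}(u,x)$ with $x\in X$. For each $x\in X$, the nodes $\mathrm{lca}(u,x)$ and $\mathrm{lca}(u',x)$ coincide, and they equal either $u'$ or $\mathrm{lca}(x_0,x)\in X$. So $X\cup\{u,u'\}$ is closed.

(c) Repeatedly mark a deepest node whose remaining subtree has weight more than $m/s$, and delete that subtree. At least one and fewer than $s$ nodes are marked, and all regions have weight at most $m/s$. Close the marked set using (b). ∎

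## 5 Approximation of Query Width

### 5.1 Approximation in Polynomial Time

Given a GHD of width $k$, it is tempting to cut its tree at about $s$ nodes and to let $F$ be the union of their labels. The difficulty is that these labels may contain atoms that reach deep into a region. If many of them reach into the same region, its boundary is not covered by the labels of its two neighbours, and a small cover need not be available.

We therefore cut such regions again, balancing these atoms rather than all atoms. A similar rebalancing keeps boundaries small in the treewidth approximation of Robertson and Seymour [11]. Here every new cut adds further atoms to $F$, so we must show that the process dies out quickly.

**Lemma 5.1.** *From a GHD of $H$ of width at most $k$, where $k\ge1$, and an integer $s\ge2$, one can compute a $(4ks,10k,s)$-skeleton in polynomial time.*

*Proof.* For each atom $e$, fix a *home* node $h(e)$ with $\mathrm{var}(e)\subseteq B_{h(e)}$. Weight each node by the number of atoms at home there, and let $X$ be given by Lemma 4.6(c). We will enlarge $X$, keeping it closed. At all times, let $F=\bigcup_{x\in X}\lambda(x)$.

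The *load* of a region $Y$ is the number of atoms of $F$ with home in $Y$. Define
$$\Phi=\sum_{Y}\max\{0,\ \mathrm{load}(Y)-4k\}.$$
Initially $\Phi\le|F|\le2ks$.

Suppose that some region $Y$ has load $q>8k$. Choose a weighted centroid $u$ of $Y$, so that each component of $Y-u$ has load at most $q/2$. Add $u$ to $X$, close $X$ by Lemma 4.6(b), and update $F$.

CLAIM. *Each such round decreases $\Phi$ by at least $2k$.*

*Proof of the Claim.* First keep $F$ fixed and split $Y$ at $u$. The term $q-4k$ is replaced by the terms of the components of $Y-u$. There are three cases.

- If no component has load above $4k$, the new terms sum to $0$.
- If exactly one does, they sum to at most $q/2-4k$.
- If at least two do, they sum to at most $q-8k$.

Since $q>8k$, the decrease is at least $4k$ in each case. Adding a second node to $X$ can only split a region further, which does not increase $\Phi$. Finally, at most $2k$ atoms enter $F$, and each increases $\Phi$ by at most 1. ◇

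The process thus stops after at most $s$ rounds. At that point $|X|\le4s$, $|F|\le4ks$, and every region has load at most $8k$. The skeleton is a single node labelled $F$.

Let $K$ be an $F$-piece. Note that $B_x\subseteq\mathrm{var}(F)$ for all $x\in X$. If some $e\in K$ has its home in $X$, then $\mathrm{var}(e)\subseteq\mathrm{var}(F)$. In this case $K=\{e\}$, and we take $P_K=\lambda(h(e))$.

Otherwise, consider two adjacent atoms of $K$. They share a variable outside $\mathrm{var}(F)$, and this variable lies in every bag on the path between their homes. The path therefore avoids $X$. So all atoms of $K$ have their homes in one region $Y$, and $|K|\le m/s$.

Let $P_K$ consist of the atoms of $F$ with home in $Y$, together with the labels of the at most two neighbours of $Y$ in $X$. Then $|P_K|\le10k$. Take $v\in\partial K$, say $v\in\mathrm{var}(e)\cap\mathrm{var}(f)$ with $e\in K$ and $f\in F$. If $h(f)\in Y$, then $f\in P_K$. If not, the path from $h(e)$ to $h(f)$ contains a neighbour $x\in X$ of $Y$, and $v\in B_x\subseteq\mathrm{var}(\lambda(x))$. In both cases $v\in\mathrm{var}(P_K)$. ∎

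**Theorem 5.2.** *From a GHD of $H$ of width at most $k$, where $k\ge1$, and an integer $s\ge2$, one can compute in polynomial time a QD of width at most*
$$4ks+10k\lceil\log_s m\rceil.$$
*In particular, $qw(H)=O(ghw(H)\cdot\log m/\log\log m)$.*

*Proof.* The case $m=1$ is trivial. Otherwise run the recursive procedure with $L=\lceil\log_s m\rceil$. Lemma 4.2 supplies every call with a GHD of width at most $k$, and Lemma 5.1 turns it into a skeleton. Theorem 4.5 gives the width bound. For the last statement, take $m\ge4$ and $s=\lceil\sqrt{\log m}\,\rceil$. ∎

**Corollary 5.3.** *For every fixed $k$, there is a polynomial-time algorithm that either correctly reports $qw(H)>k$ or returns a QD of width $O(k\log m/\log\log m)$.*

*Proof.* Test $hw(H)\le k$ by Proposition 2.3. If the test fails, then $qw(H)>k$. Otherwise apply Theorem 5.2 to the HD found. ∎

### 5.2 Approximation in Subexponential Time

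The skeletons of Lemma 5.1 have width proportional to $s$, so they are useful only for small $s$. When $qw(H)\le k$, there are skeletons whose width does not depend on $s$. We can find them by exhaustive search.

**Lemma 5.4.** *If $qw(H)\le k$ and $s\ge2$, then $H$ has a $(2k,2k,s)$-skeleton with at most $2s$ nodes.*

*Proof.* Root a QD $(T,\lambda)$ of width at most $k$, and choose a home $h(e)\in\mathrm{nodes}(e)$ for each atom. Weight the nodes as in Lemma 5.1, take $X$ from Lemma 4.6(c), and let $F=\bigcup_{x\in X}\lambda(x)$.

Form a tree $T_X$ on $X$ in which the parent $\pi(x)$ of $x$ is its nearest proper ancestor in $X$. Label $x$ by $\lambda'(x)=\lambda(x)\cup\lambda(\pi(x))$, omitting the second term at the root of $T_X$.

Since $X$ is closed, the path between two nodes of $T_X$ consists of the nodes of $X$ on the corresponding path of $T$. Hence every connected set of nodes of $T$ meets $X$ in a set that is connected in $T_X$. Under $\lambda'$, an atom of $F$ or a variable of $\mathrm{var}(F)$ occupies such a set together with the children of its members. Thus $(T_X,\lambda')$ is a QD of width at most $2k$ for the atoms of $F$.

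Let $K$ be an $F$-piece. Its atoms have their homes outside $X$. A variable outside $\mathrm{var}(F)$ occurs at no node of $X$, so by (Q2) all these homes lie in one region $Y$. Hence $|K|\le m/s$.

A variable of $\partial K$ occurs both in $Y$ and in $X$, and therefore at a neighbour of $Y$ in $X$. If $Y$ has one such neighbour, let $t_K$ be that neighbour. If it has two, the upper one is the parent of the lower one in $T_X$, and we let $t_K$ be the lower one. In both cases $P_K=\lambda'(t_K)$ covers $\partial K$. ∎

**Theorem 5.5.** *There is an algorithm that, given $H$ and integers $k,L\ge1$, either correctly reports $qw(H)>k$ or returns a QD of width at most $2kL+1$. It runs in time*
$$2^{O(km^{1/L}\log m)}\,\|H\|^{O(1)}.$$

*Proof.* Assume $m\ge2$ and put $s=\lceil m^{1/L}\rceil$. Run the recursive procedure with $\alpha=\beta=2k$.

In each call, enumerate all trees with at most $2s$ nodes and all ways to label their nodes with at most $2k$ atoms. There are at most
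$$2s\,(2s)^{2s}(m+1)^{4ks}=2^{O(ks\log m)}$$
candidates. For each candidate, let $F$ be the union of its labels and test Definition 4.3 in polynomial time. It suffices to try entire labels as the sets $P_K$.

If $qw(H)\le k$, then by Lemma 4.2 every hypergraph met in the recursion has query width at most $k$, whichever skeletons were chosen earlier. By Lemma 5.4, every search then succeeds. So a failed search certifies $qw(H)>k$. If no search fails, Theorem 4.5 gives width at most $2kL+1$. The recursion depth is at most $\lceil\log m\rceil$, so the number of calls is polynomial. ∎

## 6 Optimality of the Approximations

We now apply Theorem 3.2 with growing $d$. If $N\le d^2$, the number $m$ of atoms of $H(\varphi,d)$ satisfies $2^d\le m\le d^{4d}$. Then $\log m\le4d\log d$ and $\log\log m\ge\log d$, so
$$\frac d2\ \ge\ \frac{\log m}{8\log\log m}. \tag{2}$$

**Theorem 6.1.** *For every fixed $k\ge2$, the largest query width of a hypergraph with $m$ atoms and $hw(H)\le k$ is $\Theta(\log m/\log\log m)$.*

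*Proof.* The upper bound is Theorem 5.2. For the lower bound, let $m\ge256$ and let $d$ be the largest integer with $d^{4d}\le m$. Then $d\ge2$ and $d=\Omega(\log m/\log\log m)$.

Take the unsatisfiable formula $\varphi=(\xi)\wedge(\neg\xi)$, for which $N=3\le d^2$. Pad $H(\varphi,d)$ to exactly $m$ atoms by adding atoms that contain only a private variable. The hypertree width remains at most 2. Every support still has a $K_d$ minor, because it induces a support on the original atoms. So the query width is at least $d/2$. ∎

**Theorem 6.2.** *Assume ETH. The following statements hold even for inputs with $hw(H)\le2$.*

- (a) *No polynomial-time algorithm distinguishes, for all sufficiently large $m$, between $qw(H)\le2$ and $qw(H)\ge\frac18\log m/\log\log m$.*
- (b) *For fixed $W\ge2$, no algorithm distinguishes between $qw(H)\le2$ and $qw(H)>W$ in time $2^{o(m^{1/(2W+1)})}\|H\|^{O(1)}$.*

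*Proof.* (a) Given $\varphi$, take $d=\lceil\sqrt N\,\rceil$. By Theorem 3.2 and (2), the assumed algorithm, run on $H(\varphi,d)$, decides whether $\varphi$ is satisfiable. The total time is $2^{O(\sqrt N\log N)}$, which contradicts ETH.

(b) Take $d=2W+1$. The construction takes polynomial time, and $m^{1/d}\le Nd^2=O(N)$. The assumed algorithm would decide 3SAT in time $2^{o(N)}$. ∎

An algorithm that finds narrow QDs solves the corresponding distinguishing problem, since its output can be verified. Thus Corollary 5.3 is optimal up to a constant factor in the width. For $k=2$, Theorem 5.5 reaches width $W=4L+1$ with exponent $4/(W-1)$ on $m$, while Theorem 6.2(b) excludes exponents below $1/(2W+1)$.

Part (a) is unlikely to follow from $\mathrm P\ne\mathrm{NP}$ through a polynomial-time reduction. Indeed, Theorem 5.5, with $L$ a small constant multiple of $\log m/\log\log m$, solves that distinguishing problem in quasi-polynomial time.

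We finish with the two applications from Section 1. Call a GHD *projection-free* if $B_t=\mathrm{var}(\lambda(t))$ at every node, and let $pfw(H)$ be the least width of such a GHD. Here the nodes containing a given atom need not be connected.

**Corollary 6.3.** *The NP-hardness in Corollary 3.4, as well as Corollary 5.3 and Theorems 6.1 and 6.2, remain true with $pfw$ in place of $qw$.*

*Proof.* Every QD is a projection-free GHD, and every projection-free GHD satisfies the special condition. So $hw\le pfw\le qw$, which gives the upper bounds. In the hypergraphs used for the lower bounds, each atom has a private variable. In a projection-free GHD, conditions 1 and 2 for these variables imply (Q1). Hence $pfw=qw$ on these hypergraphs. ∎

**Corollary 6.4.** *Fix $k\ge3$, and consider auctions with $m$ items that have an item graph of treewidth at most $k$.*

- (a) *An item graph of treewidth $O(\log m/\log\log m)$ can be found in polynomial time. Under ETH, treewidth $o(\log m/\log\log m)$ cannot be guaranteed in polynomial time.*
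- (b) *Up to factors polynomial in the input size, treewidth $4(k+1)L+1$ can be reached in time $2^{O(m^{1/L}\log m)}$. Under ETH, a fixed treewidth $W\ge3$ cannot be reached in time $2^{o(m^{1/(W+2)})}$.*

*Proof.* By Lemma 2.4(c), the associated hypergraph has query width at most $k+1$. Apply Corollary 5.3 or Theorem 5.5, and output the touching graph, using Lemma 2.4(a) and (b).

For the lower bounds, $H(\varphi,d)$ has a support of treewidth at most 3 if $\varphi$ is satisfiable. Otherwise all its supports have treewidth at least $d-1$. Argue as in Theorem 6.2, with $d=\lceil\sqrt N\,\rceil$ for (a) and $d=W+2$ for (b). ∎

## 7 Conclusion and Future Work

We have shown that recognizing query width $k$ is NP-complete as soon as $k\ge2$, and we have answered the approximation question of Chekuri and Rajaraman. For fixed $k\ge2$, the quantity $\log m/\log\log m$ is both the worst query width at hypertree width $k$ and, under ETH, the best width that polynomial time can guarantee at query width $k$. Under the same hypothesis, a large constant width $W$ costs time $2^{m^{\Theta(1/W)}}$.

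Three questions remain open. (i) Our bounds are tight only up to constant factors. What is the exact exponent of $m$ for a given target width $W$? (ii) We have treated $k$ as fixed. How large can $qw(H)/hw(H)$ be when the hypertree width grows polynomially with $m$? (iii) The atoms in our construction have large pairwise intersections, and some variables occur in many atoms. Is query width bounded by a function of hypertree width when the intersections or the degrees are bounded?
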